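\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\cF{{\mathcal{F}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\RR{\mathbb{R}}
\newcommand\NF{\tilde{N}^*{\mathcal{F}}}
\newcommand\GN{G_{{\mathcal{F}}_N}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\dv{\operatorname{div}}

\begin{document}
\title[A short proof of the transverse Egorov theorem]{A short proof of the
Egorov theorem for transversally elliptic operators on foliated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kordyukov's Egorov theorem for transversally
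elliptic operators on sections of a vector bundle over a compact foliated
manifold. It needs only the ordinary pseudodifferential calculus and basic
Hilbert space theory. Complex powers of transversally elliptic operators are
replaced by one algebraic identity, applied to the eigensections of an elliptic
operator. Fourier integral operators are replaced by transport equations in a
single chart of the holonomy groupoid.
\end{abstract}
\maketitle

\section*{Introduction}
Let $P$ be a positive elliptic pseudodifferential operator of order one on a
compact manifold. By Egorov's theorem \cite{egorov}, conjugation by $e^{itP}$
preserves the class of pseudodifferential operators and moves their principal
symbols along the bicharacteristics of $P$. If $P$ acts on a vector bundle and
has scalar principal symbol, the motion also involves the parallel transport
defined by the subprincipal symbol. This was shown by Jakobson and Strohmaier
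\cite{JS}; see also \cite{Dencker}.

Kordyukov carried these results over to a compact foliated manifold $(M,\cF)$.
There the evolution is generated by $L=(D^2+I)^{1/2}$, where $D$ is elliptic
only in the directions conormal to the leaves. The observables are the
transverse pseudodifferential operators of \cite{noncom}, whose symbols live on
a holonomy groupoid. The invariance of this class, and the evolution of symbols
in a scalar case, were obtained in \cite{mpag}. The theorem for an arbitrary
bundle is \cite[Theorem 6.1]{K07}; it is surveyed in \cite{survey}.

The main obstacle is that $L$ need not be pseudodifferential. The only proof
known to us is spread over the three papers \cite{noncom,mpag,K07}. It uses the
complex powers of transversally elliptic operators to compare $L$ with an
elliptic operator $P$. It then uses Fourier integral operators to show that
conjugation by $e^{itP}$ preserves the transverse class, and finally a
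commutator formula to find the symbol.

In this paper we prove the full theorem with neither complex powers nor Fourier
integral operators, and the group $e^{itP}$ does not appear. The key point is
the following. Choose an elliptic $P\geq I$ such that $S=L^2-P^2$ is smoothing
microlocally near the conormal bundle, and put $T=L-P$. Then $LT+TP=S$. Hence,
if $P\phi=\mu\phi$ and $K$ is a transverse operator,
\[
TK\phi=(L+\mu)^{-1}\bigl(SK\phi-T[P,K]\phi\bigr).
\]
Here $SK$ is smoothing and $[P,K]$ has the same order as $K$. So the formula
can be iterated, each step gains a factor $\mu^{-1}$, and $TK$ is negligible.
It then suffices to solve $\dot K=i[P,K]$ on the level of complete symbols, in
one chart at a time.

Several ingredients are borrowed. The framework and the idea of an auxiliary
elliptic operator are Kordyukov's \cite{noncom,trace,mpag}. The leading term in
Proposition~\ref{p:comm} is \cite[Theorem 4.3]{K07}, which we prove anew.
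Transport equations followed by Duhamel's formula are the textbook route to the
classical Egorov theorem \cite[Chapter VIII]{Taylor}. The identity
$LT+TP=L^2-P^2$ is a well-known Sylvester equation from the perturbation theory
of square roots (see \cite{BR,GV}), and expansions in iterated commutators are
familiar from \cite[Appendix B]{CM}. We have not seen the last two devices
combined as in Proposition~\ref{p:key}.

From \cite{noncom,mpag,K07} we take only definitions. From the ordinary
calculus \cite{H3,Shubin} we use the formulas for products, adjoints and
reduction of amplitudes, asymptotic summation, Sobolev continuity, and the
basic spectral properties of elliptic operators recalled in
Section~\ref{s:flow}.

\section{Transverse pseudodifferential operators}\label{s:classes}
Let $M$ be a closed manifold of dimension $n$, $\cF$ a foliation of codimension
$q$, and $E$ a Hermitian vector bundle on $M$. Operators act on sections of
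$E\otimes|TM|^{1/2}$, and we write $C^\infty$, $L^2$, $H^s$ and $\Psi^l$ for
the usual spaces of sections and of pseudodifferential operators. All symbols
are classical. An operator is \emph{smoothing} if its kernel is smooth, and
$\equiv$ denotes equality modulo such operators.

A foliated chart has coordinates $z=(x,y)\in(0,1)^{n-q}\times(0,1)^q$, with
plaques $y=\mathrm{const}$. We always equip it with a unitary frame of $E$. The
dual coordinates are $\zeta=(\xi,\eta)$, and $D_z=-i\partial_z$. The conormal
bundle without its zero section is $\NF=\{\xi=0,\ \eta\neq0\}$. It carries the
linearized foliation $\cF_N$, with plaques $(y,\eta)=\mathrm{const}$.

Let $G$ be the holonomy groupoid of $\cF$, with range and source maps $r,s$. A
leafwise path of $\cF$ has a unique lift to a leafwise path of $\cF_N$ with a
given endpoint, and the holonomy of the lift is the cotangent lift of the
holonomy of the path. Thus the holonomy groupoid $\GN$ of $\cF_N$ consists of
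the pairs $(\gamma,\nu)$ with $\gamma\in G$ and $\nu\in\NF$ over $r(\gamma)$.
Its range and source maps are denoted by $r_N,s_N$.

Two foliated charts $\varkappa,\varkappa'$, with coordinates $z$ and $z'$, are
\emph{compatible} if each point $(x',y)$ of $\varkappa'$ is joined to each
point $(x,y)$ of $\varkappa$ by a leafwise path whose holonomy is the identity
germ in the transverse coordinates. These paths form a chart of $G$, and over
it lies a chart $V$ of $\GN$ with coordinates $(x,x',y,\eta)$, $\eta\ne0$. By a
chart of $\GN$ we always mean one of this kind; they cover $\GN$. A
\emph{compact cone} is a set obtained from a compact subset of a chart by
positive dilations of $\eta$.

\begin{defn}
An \emph{elementary operator} of order $m$ in the chart $V$ is an operator with
kernel
\begin{equation}\label{e:kernel}
(2\pi)^{-q}\int e^{i(y-y')\eta}c(z,z',\eta)\,d\eta .
\end{equation}
Here the amplitude $c$ is a matrix symbol of order $m$, compactly supported in
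$(z,z')$. The class $\Psi^{m,-\infty}=\Psi^{m,-\infty}(M,\cF,E)$ consists of
the finite sums of elementary operators of order $m$ and smoothing operators.
\end{defn}

For fixed $x,x'$, formula \eqref{e:kernel} defines an ordinary
pseudodifferential operator on $\RR^q$, with complete symbol
\begin{equation}\label{e:reduce}
k(x,x',y,\eta)\sim\sum_\beta\frac1{\beta!}\,
\partial_\eta^\beta D_{y'}^\beta c\,\Big|_{y'=y}.
\end{equation}
So this is the class of \cite{noncom,K07}, where operators are written in terms
of $k$. The series $k\sim\sum_{j\ge0}k_{m-j}$ of homogeneous functions on $V$
determines the operator modulo smoothing ones. The \emph{principal symbol} is
$k_m|dx|^{1/2}|dx'|^{1/2}$, extended by zero to $\GN$. Its value at $\omega$ is
a linear map from the fiber of $E$ under $s_N\omega$ to the fiber under
$r_N\omega$, times a leafwise half-density at each end. The principal symbol of
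a sum is the sum of the principal symbols.

For a compact cone $C\subset V$, let $\Psi^m(V,C)$ be the set of operators that
agree, modulo smoothing ones, with an elementary operator in $V$ whose
components $k_{m-j}$ are all supported in $C$. By asymptotic summation, every
series supported in $C$ occurs. One can take the amplitude
\begin{equation}\label{e:standard}
c=k(x,x',y,\eta)\chi(y'),
\end{equation}
where $k$ is compactly supported in $(x,x',y)$ and the cutoff $\chi$ equals $1$
near the $y$-support of $k$.

The adjoint of \eqref{e:kernel} is elementary for the pair
$\varkappa',\varkappa$, with amplitude $c^*$. Sobolev continuity on $\RR^q$,
followed by integration in $x'$, shows that elementary operators act
continuously on $C^\infty$ and are bounded on $L^2$ when $m\le0$. Since a
derivative in $z$ raises the order by at most one,
\begin{equation}\label{e:H1}
K:L^2\to H^1\ \text{is bounded for}\ K\in\Psi^{m,-\infty},\ m\le-1 .
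\end{equation}

The next lemma is the usual Kuranishi change of variables.

\begin{lem}\label{l:chart}
If a compact cone $C$ lies in two charts $V$ and $\tilde V$, then
$\Psi^m(V,C)=\Psi^m(\tilde V,C)$, and both charts give the same principal
symbol.
\end{lem}

\begin{proof}
Start from \eqref{e:standard}. The kernel is smooth for $y\ne y'$. So, after a
partition of unity, we may assume that $c$ is supported close to
$(r(\gamma),s(\gamma))$, where $\gamma\in G$ lies under a point of $C$. The
holonomy of $\gamma$ is the identity in both pairs of charts. Therefore the two
coordinate changes have the same transverse part: $\tilde y=\psi(y)$ and
$\tilde y'=\psi(y')$.

Write $\psi(y)-\psi(y')=\Theta(y,y')(y-y')$ with $\Theta(y,y)=d\psi(y)$, and
substitute $\eta=\Theta^{\mathsf T}\tilde\eta$. The phase becomes
$(\tilde y-\tilde y')\tilde\eta$, so the kernel has the form \eqref{e:kernel}
in $\tilde V$. The components of the new amplitude vanish near the points of
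$\{y=y'\}$ outside $C$. Hence those of \eqref{e:reduce} are supported in $C$.
On $y=y'$, the factor $|\det\Theta|$ from $d\eta$ cancels the two transverse
half-density Jacobians. What remains are the changes of frame and the leafwise
half-density Jacobians, as required.
\end{proof}

\begin{lem}\label{l:product}
Let $K$ be elementary with amplitude $c$, and let $B\in\Psi^l$ have complete
symbol $b$ in the chart $\varkappa$. Modulo a smoothing operator, $BK$ is
elementary in the same chart $V$, with amplitude
\begin{equation}\label{e:product}
\sim\ \sum_\alpha\frac1{\alpha!}\,(\partial_\zeta^\alpha b)(z,0,\eta)\,
D_z^\alpha c(z,z',\eta).
\end{equation}
\end{lem}

\begin{proof}
By pseudolocality we may assume that the kernel of $B$ is compactly supported
in the chart. Applying $B$ under the integral sign gives the amplitude
$e^{-iy\eta}B_z(e^{iy\eta}c)$. For a test function $u$, the expression
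$e^{-iz\zeta}B(e^{iz\zeta}u)$ is the symbol of the composition of $B$ with
multiplication by $u$. It has the expansion
$\sum\partial^\alpha_\zeta b\,D_z^\alpha u/\alpha!$, and the remainder after
the terms $|\alpha|<N$ is a symbol of order $l-N$ depending linearly and
continuously on $u$. Take $\zeta=(0,\eta)$ and $u=c(\cdot,z',\eta)$. By the
Leibniz rule, the remainder is then an amplitude of order $m+l-N$, where $m$ is
the order of $c$.
\end{proof}

Thus, if $K\in\Psi^{m,-\infty}$ has principal symbol $k$, the operators $BK$
and $KB=(B^*K^*)^*$ belong to $\Psi^{m+l,-\infty}$, with principal symbols
$(r_N^*b_l)k$ and $k(s_N^*b_l)$. We say that $B$ \emph{vanishes near} $\NF$ if
all homogeneous components of its symbol vanish in a conic neighborhood of
$\NF$. Such operators form an ideal, and for them both $BK$ and $KB$ are
smoothing. All these formulas allow a smooth parameter $t$, which is treated as
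one more base variable.

\section{The transverse bicharacteristic flow}\label{s:flow}
From now on $D\in\Psi^1$ is formally self-adjoint and $A=D^2+I$. We assume that
the principal symbol $a_2$ of $A$ is scalar, so that $a_2\geq0$. We also assume
that $a_2>0$ on $\NF$ (transversal ellipticity) and that $a_2|_{\NF}$ is
constant along the leaves of $\cF_N$ (holonomy invariance).

Recall that a formally self-adjoint operator $P\in\Psi^1$ with positive scalar
principal symbol has an orthonormal basis of smooth eigensections $\phi_j$,
with eigenvalues $\mu_j\to+\infty$. If all $\mu_j\ge1$, then
$P^{-1}\in\Psi^{-1}$ and $\sum\mu_j^{-N}<\infty$ for $N>n$.

\begin{lem}\label{l:P}
There is a self-adjoint $P\in\Psi^1$ with positive scalar principal symbol $p$
such that $P\ge I$ and $S=A-P^2$ vanishes near $\NF$.
\end{lem}

\begin{proof}
The closed cones $\NF$ and $\{a_2=0\}$ in $T^*M\setminus0$ are disjoint. Choose
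$Q\in\Psi^1$ that vanishes near the first and whose principal symbol is scalar
and nonzero on the second. Then $A'=A+Q^*Q$ has principal symbol $p^2$ with
$p>0$.

Start with any symmetric $P$ with principal symbol $p$. If $A'-P^2$ has order
$l\le1$, its principal symbol $e$ is Hermitian. Adding to $P$ a symmetric
operator with principal symbol $e/2p$ lowers this order by one. A symmetrized
asymptotic sum gives $P^2\equiv A'$. Finally, replace the finitely many
eigenvalues $\mu_j<1$ by $1$. This changes $P$ by a smoothing operator.
\end{proof}

Fix such a $P$. In a chart its complete symbol is $p+p_0+\cdots$, and its
subprincipal symbol
\[
p_{sub}=p_0-\frac1{2i}\sum_{j=1}^n\partial_{z_j}\partial_{\zeta_j}p
\]
is Hermitian, by the formula for the adjoint. Near $\NF$ the product formula
gives $p=\sqrt{a_2}$ and $p_{sub}=a_{sub}/2p$, where $a_{sub}$ is the
subprincipal symbol of $D^2$. So on $\NF$ these data depend only on $D$. They
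are the transverse principal and subprincipal symbols assigned to
$(D^2+I)^{1/2}$ in \cite{K07}.

By holonomy invariance, $h(y,\eta)=p(x,y,0,\eta)$ does not depend on $x$, and
it is the same function in two compatible charts. Put
$v=\partial_\xi p|_{\xi=0}$ and $\dv v=\sum_j\partial_{x_j}v_j$. The
Hamiltonian field of $p$ is tangent to $\NF$, where it equals
\[
X=v\cdot\partial_x+\partial_\eta h\cdot\partial_y-\partial_yh\cdot\partial_\eta .
\]
Its flow $f_t$ commutes with dilations and preserves $h$. It is complete, since
the level sets of $h$ are compact. The $(y,\eta)$-components of $X$ do not
involve $x$, so $f_t$ preserves $\cF_N$. It therefore maps leafwise paths to
leafwise paths and conjugates their holonomies. This gives a complete flow
$F_t$ on $\GN$, commuting with dilations, whose generator in a chart is
\[
Y=v\cdot\partial_x+v'\cdot\partial_{x'}
+\partial_\eta h\cdot\partial_y-\partial_yh\cdot\partial_\eta .
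\]
Here and below, a prime on a function on $\NF$ means that it is evaluated at
the source point $(x',y,\eta)$.

Under a change of frame $g$, the product formula turns $ip_{sub}$ into
$g^{-1}(ip_{sub})g+g^{-1}Xg$. Thus $X+ip_{sub}$ is a partial connection along
$X$ on the lift of $E$, as in \cite{JS}. Let $\alpha_t$ be its parallel
transport.

\begin{defn}
The \emph{transverse bicharacteristic flow} $U_t=\Ad(\alpha_t)^*$ acts on
symbols as follows. The value $(U_tk)(\omega)$ is $k(F_t\omega)$, carried back
to $\omega$ by $\alpha_t$ and by the action of $f_t$ on leafwise
half-densities, at both the range and the source.
\end{defn}

The $U_t$ form a group and preserve the degree of homogeneity. If $k$ is
supported in $C$, then $U_tk$ is supported in $F_{-t}C$. Moreover
$\partial_tU_tk=\nabla U_tk$, where in a chart
\begin{equation}\label{e:nabla}
\nabla k=Yk+\tfrac12\bigl(\dv v+(\dv v)'\bigr)k
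+i\bigl(p_{sub}\,k-k\,p'_{sub}\bigr).
\end{equation}
The first two terms are the Lie derivative of $k|dx|^{1/2}|dx'|^{1/2}$ along
$Y$.

\begin{rem}
In \cite[Section 4]{K07} the local expression for $\nabla$ is printed with the
matrix factors in the opposite order and with a misprint in the divergence
terms. Formula \eqref{e:nabla} is what the invariant definition given there
yields.
\end{rem}

\section{The commutator formula}\label{s:comm}
In this section we show that $\nabla$ is the leading part of the commutator
with $iP$.

\begin{proposition}\label{p:comm}
In each chart $V$ there are linear differential operators $\nabla_l$, $l\ge1$,
lowering the degree of homogeneity by $l$, with the following property. If
$K\in\Psi^m(V,C)$ has complete symbol $k$, then $i[P,K]\in\Psi^m(V,C)$, with
complete symbol $\nabla k+\sum_{l\ge1}\nabla_lk$. In particular, $[P,\cdot\,]$
preserves $\Psi^{m,-\infty}$.
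\end{proposition}

\begin{proof}
Apply \eqref{e:product} to $PK$ and to $PK^*$, and use $KP=(PK^*)^*$. The
amplitude of $i[P,K]$ is
\begin{multline*}
i\bigl(h(y,\eta)-h(y',\eta)\bigr)c
+\partial_\zeta p(z)\cdot\partial_zc+\partial_\zeta p(z')\cdot\partial_{z'}c\\
+ip_0(z)\,c+c\,\bigl(ip_0(z')\bigr)^*+\cdots .
\end{multline*}
Here the symbols of $P$ are taken at $\zeta=(0,\eta)$, and the dots stand for
differential operators in $c$ that lower the degree.

Now apply \eqref{e:reduce}, with $c$ as in \eqref{e:standard}, so that $c=k$
near $y'=y$. The result is a series of differential operators applied to $k$.
The only term that raises the degree is the first one, and it vanishes at
$y'=y$. It remains to collect the terms that preserve the degree.

Put $\theta=\sum_j\partial_{y_j}\partial_{\eta_j}h$. The first term
contributes, through $|\beta|=1$,
\[
-\sum_j\partial_{\eta_j}\bigl((\partial_{y_j}h)k\bigr)
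=-\partial_yh\cdot\partial_\eta k-\theta k .
\]
The next two contribute
$v\cdot\partial_xk+\partial_\eta h\cdot\partial_yk+v'\cdot\partial_{x'}k$.
Since $ip_0=ip_{sub}+\frac12(\dv v+\theta)$ and $p_{sub}$ is Hermitian, the
last two contribute
\[
i\bigl(p_{sub}\,k-k\,p'_{sub}\bigr)+\tfrac12\bigl(\dv v+(\dv v)'\bigr)k+\theta k .
\]
The sum is \eqref{e:nabla}.
\end{proof}

\section{Comparison of the two square roots}\label{s:key}
Let $\bar D$ be the closure of $D$ in $L^2$, and put
\[
L=\langle D\rangle=(I+\bar D^*\bar D)^{1/2}.
\]
The operator $\bar D$ is in fact self-adjoint \cite{noncom}, so this is
$(D^2+I)^{1/2}$. We shall use only that $L\ge I$ is self-adjoint, that
$C^\infty\subset\Dom L^2$, and that $L^2=A$ on $C^\infty$.

Write $\cH^s=\Dom L^s$ for $s\geq 0$, and $\cH^\infty=\bigcap_s\cH^s$. Then
$C^\infty\subset\cH^\infty$, and by duality $L^{2N}u=A^Nu$ as distributions for
$u\in\cH^{2N}$. Since $\|Lu\|^2=(Au,u)$ for smooth $u$, we have
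$H^1\subset\Dom L$, and
\[
T=L-P:H^1\to L^2
\]
is bounded.

The class of remainders $\cL^1=\cL^1(\cH^{-\infty},\cH^\infty)$ consists of the
bounded operators $R$ such that $L^rRL^r$ extends to a trace class operator for
every integer $r\geq0$. As $L\ge I$, the same then holds for any two real
exponents. These trace norms make $\cL^1$ a Fr\'echet space, and a \emph{smooth
family} in $\cL^1$ is a $C^\infty$ map into this space. Taking adjoints and
multiplying by $L$ on either side are continuous on $\cL^1$. Smoothing
operators embed continuously in $\cL^1$, because for them
$L^{2r}RL^{2r}=A^rRA^r$ is again smoothing.

Put $\Phi_t(R)=e^{itL}Re^{-itL}$. The function $t\mapsto e^{itL}L^{-N-1}$ is
$C^N$ in the operator norm. Hence $\Phi_t(R(t))$ is a smooth family in $\cL^1$
whenever $R(t)$ is.

\begin{proposition}\label{p:key}
If $K\in\Psi^{m,-\infty}$ and $m\le-1$, then $TK\in\cL^1$. If $K(t)$ is
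elementary, with an amplitude depending smoothly on $t$ and supported in a
fixed compact set of $(z,z')$, then $TK(t)$ is a smooth family in $\cL^1$.
\end{proposition}

\begin{proof}
Put $K_0=K$ and $K_{l+1}=[P,K_l]$. By Proposition~\ref{p:comm}, all $K_l$
belong to $\Psi^{m,-\infty}$. So $TK_l$ is bounded by \eqref{e:H1}, and $SK_l$
is smoothing by Lemma~\ref{l:product}.

For $u\in C^\infty$ we have $Tu\in\cH^\infty$ and
\[
LTu+TPu=L^2u-P^2u=Su .
\]
Take $u=K_l\phi_j$, where $P\phi_j=\mu_j\phi_j$. Then
$Pu=\mu_ju+K_{l+1}\phi_j$, and so
\[
(L+\mu_j)\,TK_l\phi_j=SK_l\phi_j-TK_{l+1}\phi_j .
\]
Iterating $N$ times, we get
\[
TK\phi_j=\sum_{l=0}^{N-1}(-1)^l(L+\mu_j)^{-l-1}SK_l\phi_j
+(-1)^N(L+\mu_j)^{-N}TK_N\phi_j .
\]
Apply $L^r$, where $r\le N$. In the sum, the resolvents have norm at most $1$,
and
\[
\|L^rSK_l\phi_j\|=\mu_j^{-N}\|L^rSK_lP^N\phi_j\|=O(\mu_j^{-N}),
\]
because $SK_lP^N$ is smoothing. In the last term,
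$\|L^r(L+\mu_j)^{-N}\|\le\mu_j^{r-N}$ by the spectral theorem. Since $N$ is
arbitrary, $\|L^rTK\phi_j\|$ decays faster than any power of $\mu_j$.

On the other hand, $\|L^r\phi_j\|\le\|A^r\phi_j\|=O(\mu_j^{2r})$, because
$A^rP^{-2r}$ is bounded. Thus
\[
\sum_j\|L^r\phi_j\|\,\|L^rTK\phi_j\|<\infty\qquad\text{for every }r .
\]
This says that the series of rank one operators
$TK=\sum_j(\,\cdot\,,\phi_j)\,TK\phi_j$ converges absolutely in $\cL^1$.

Finally, the linear map $c\mapsto TK$ is continuous from the Fr\'echet space of
amplitudes supported in a fixed compact set to the bounded operators. Its range
lies in $\cL^1$, so by the closed graph theorem it is continuous into $\cL^1$.
Hence it takes smooth families to smooth families.
\end{proof}

\section{Egorov's theorem}\label{s:egorov}
We can now state and prove the main result, which is \cite[Theorem 6.1]{K07}.

\begin{thm}\label{t:main}
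Let $D\in\Psi^1(M,E)$ be formally self-adjoint and transversally elliptic.
Suppose that the principal symbol of $D^2$ is scalar and that its restriction
to $\NF$ is holonomy invariant. Let $m\in\RR$, and let
$K\in\Psi^{m,-\infty}(M,\cF,E)$ have principal symbol $k$. Then there are
operators $K(t)\in\Psi^{m,-\infty}(M,\cF,E)$, $t\in\RR$, with principal symbols
$\Ad(\alpha_t)^*k$, such that
\[
e^{it\langle D\rangle}Ke^{-it\langle D\rangle}-K(t)
\]
is a smooth family in $\cL^1(\cH^{-\infty},\cH^\infty)$.
\end{thm}

For $m>0$ the operators may be unbounded, and the difference is formed on
$\cH^\infty$. The proof shows that $K$ and $K(t)$ map $\cH^\infty$ into $L^2$.
We first treat the case when the flow does not leave a chart.

\begin{lem}\label{l:local}
Let $m\le-1$ and $K\in\Psi^m(V,C)$. Let $J$ be a compact interval containing
$0$ such that $F_{-t}C\subset V$ for $t\in J$. Then the conclusion of
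Theorem~\ref{t:main} holds for $t\in J$, with $K(t)\in\Psi^m(V,F_{-t}C)$.
\end{lem}

\begin{proof}
Let $\sum k_{m-j}$ be the complete symbol of $K$. For $j=0,1,\dots$ define
\[
k_{m-j}(t)=U_tk_{m-j}+\sum_{l=1}^j\int_0^tU_{t-\tau}\nabla_lk_{m-j+l}(\tau)\,d\tau .
\]
The $\nabla_l$ do not enlarge supports. So, by induction, $k_{m-j}(t)$ is
smooth on $J\times V$, homogeneous of degree $m-j$, and supported in $F_{-t}C$.
It satisfies
\[
\partial_tk_{m-j}(t)=\nabla k_{m-j}(t)+\sum_{l=1}^j\nabla_lk_{m-j+l}(t),
\qquad k_{m-j}(0)=k_{m-j}.
\]
All supports lie in the compact cone $\bigcup_{t\in J}F_{-t}C\subset V$.
Asymptotic summation with the parameter $t$ gives a smooth family of elementary
operators $K(t)$ with these complete symbols. Their principal symbols are
$U_tk_m$, and $K(0)\equiv K$. By Proposition~\ref{p:comm}, $\dot K(t)-i[P,K(t)]$
is a smooth family of smoothing operators. By Proposition~\ref{p:key},
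\[
R(t)=\dot K(t)-i[P,K(t)]-iTK(t)+i\bigl(TK(t)^*\bigr)^*
\]
is then a smooth family in $\cL^1$.

By \eqref{e:H1}, both $K(t)$ and $K(t)^*$ map $L^2$ into $H^1\subset\Dom L$. So
on $\Dom L$ we have $K(t)L=(LK(t)^*)^*$, and hence
$R(t)=\dot K(t)-i[L,K(t)]$. Therefore
\[
\frac d{dt}\Phi_{-t}(K(t))u=\Phi_{-t}(R(t))u,\qquad u\in\Dom L .
\]
Integrating, we obtain
\[
K(t)-\Phi_t(K)=\Phi_t\Bigl(K(0)-K+\int_0^t\Phi_{-\tau}(R(\tau))\,d\tau\Bigr),
\]
which is a smooth family in $\cL^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $m\le-1$. It is enough to construct $K(t)$ for $t$ near an
arbitrary $t_*\in\RR$, since such families can be glued by a partition of unity
on $\RR$. By linearity we may assume that $K\in\Psi^m(V,C)$.

Let $\omega\in C$. By compactness of its orbit segment, there are times
$t_j=jt_*/N$, $0\le j\le N$, and charts $V_1,\dots,V_N$ such that
\begin{equation}\label{e:chain}
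F_{-t}\omega\in V_j\quad\text{for all $t$ between $t_{j-1}$ and $t_j$},
\qquad j=1,\dots,N .
\end{equation}
The same times and charts serve for a conic neighborhood of $\omega$. Splitting
the complete symbol of $K$ by a finite conic partition of unity in $V$, we may
assume that \eqref{e:chain} holds for all $\omega\in C$.

Now apply Lemmas~\ref{l:chart} and~\ref{l:local} alternately, starting from
$K^{(0)}=K$. We obtain operators $K^{(j)}\in\Psi^m(V_j,F_{-t_j}C)$ with
principal symbols $U_{t_j}k$ such that
$\Phi_{t_*/N}(K^{(j-1)})-K^{(j)}\in\cL^1$. Since $\Phi_t$ preserves $\cL^1$, it
follows that
\[
\Phi_{t_*}(K)-K^{(N)}\in\cL^1 .
\]
Lemma~\ref{l:local} applies once more to $K^{(N)}$, on a small interval
$|\tau|\le\varepsilon$, and gives a family $K^{(N)}(\tau)$. Put
$K(t_*+\tau)=K^{(N)}(\tau)$. Its principal symbol is $U_{t_*+\tau}k$, and
\[
\Phi_{t_*+\tau}(K)-K(t_*+\tau)
=\Phi_\tau\bigl(\Phi_{t_*}(K)-K^{(N)}\bigr)
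+\bigl(\Phi_\tau(K^{(N)})-K^{(N)}(\tau)\bigr)
\]
is a smooth family in $\cL^1$. This proves the theorem for $m\le-1$.

For general $m$, choose $N\geq0$ with $m-2N\le-1$. The operator
$K'=KP^{-2N}\in\Psi^{m-2N,-\infty}$ has principal symbol $h^{-2N}k$. Since
$P^{2N}-A^N$ vanishes near $\NF$, we have $K=K'A^N+R$ with $R$ smoothing. On
$\cH^\infty$ the operator $A^N$ equals $L^{2N}$ and commutes with $e^{itL}$.
Let $K'(t)$ be the family already constructed for $K'$, and put
$K(t)=K'(t)A^N\in\Psi^{m,-\infty}$. Then, on $\cH^\infty$,
\[
\Phi_t(K)-K(t)=\bigl(\Phi_t(K')-K'(t)\bigr)L^{2N}+\Phi_t(R),
\]
and the right-hand side is a smooth family in $\cL^1$. Finally, $h$ is
invariant under the flow, so the principal symbol of $K(t)$ is
$h^{2N}U_t(h^{-2N}k)=U_tk$.
\end{proof}

\begin{rem}
The operator $D$ entered only through $A$ and the three properties of $L$
listed at the start of Section~\ref{s:key}. So the theorem holds for the square
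root of any self-adjoint extension $\geq I$ of an operator $A\in\Psi^2$ whose
principal symbol is scalar, and is positive and holonomy invariant on $\NF$.
\end{rem}

\end{document}
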